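# The General Form of the Index for 2D Field Theories with Large $\mathcal N=4$ Superconformal Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract**

We solve the modular constraints on the large $\mathcal N=4$ left-right index of Gukov, Martinec, Moore and Strominger, assuming only unitarity and a discrete spectrum. The index is a finite integer combination of Narain theta functions of signature $(2,2)$, plus possible terms attached to real quadratic fields. The latter are absent in left-right symmetric theories with quantized charges. We show that a nonzero left-index forces BPS multiplets with at least $\sqrt{k/2}$ different values of the spin difference $\ell^+-\ell^-$, and that this bound is sharp. Finally, we give a product formula for the exact BPS spectrum of any symmetric product theory.

## 1. Introduction and Summary

The elliptic genus of an $\mathcal N=2$ theory is useful for two reasons. It is protected under deformations, and modular invariance confines it to a finite dimensional space. For the large $\mathcal N=4$ algebra $\mathcal A_\gamma$ [2], the protected quantities were found by Gukov, Martinec, Moore and Strominger [1]. They are a left-index $I_1$ and a left-right index $I_2$. Neither is holomorphic, and their possible forms have been understood only in special cases.

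When the BPS degeneracies factorize into a spin part and a $U(1)$ part, the spin part is an $SU(2)$ modular invariant at level $k-2$ [1,4]. As stressed in [1], this fails for symmetric products, and the constraint then does not apply even to neutral states. For a wider class of theories, [1] postulates a particular charge lattice and obtains constraints, but does not solve them.

In this paper we find the general form of $I_2$, with no assumption of factorization, rationality or charge quantization. The answer is given in equations (3.1)–(3.4). Equation (3.9) gives the resulting constraint on neutral states. In section 4 we turn to $I_1$ and show that for $k>2$ it cannot be nonzero unless there are BPS multiplets with $\ell^+\ne\ell^-$.

Sections 5 and 6 concern symmetric products. For the theories ${\rm Sym}^N(\mathcal S_r)$, [1] proposed the simplest spectra compatible with the index in a number of cases. Eberhardt, Gaberdiel and Li [6] later determined the untwisted and the low-lying single-cycle BPS states. Equation (5.1) gives the exact multiplicity of every (short, short) multiplet, for any seed theory, any $N$ and all spins and charges. Two arithmetic arguments are placed in the appendices.

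Our closest precedent in method is the classification of $c=1$ theories by Eberhardt and Levine [11]. They pass from a density bound to lattices using Cohen's idempotent theorem [12], and from lattices to Narain lattices using spin quantization. This use of Cohen's theorem goes back to Meyer [13]; see also [14]. We follow the same plan for an index at arbitrary central charge. This requires a different density bound, and in signature $(2,2)$ there are new solutions. We also rely on the known invariants of Weil representations [15–17]. The states counted by the index were studied geometrically in [5]. For recent work on the holographic problem behind [1], strings on $AdS_3\times S^3\times S^3\times S^1$, see [6–10].

## 2. Preliminaries

### 2.1. The class of theories

We use the conventions of [1]. The algebra contains $SU(2)$ currents $A^{\pm,i}$ at levels $k^\pm$, with $k=k^++k^-$, and a $U(1)$ current with charge $u$. Right-movers carry a tilde and have the same levels. Collect the Cartan charges into $P=(P_L;P_R)\in\mathbb R^{3,3}$, where

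$$P_L=\Big(\sqrt{2/k^+}\,A_0^{+,3},\ \sqrt{2/k^-}\,A_0^{-,3},\ \sqrt{2/k}\,u\Big).\tag{2.1}$$

We write $x\cdot y=x_Ly_L-x_Ry_R$ and $x^2=x\cdot x$. For the Euclidean product we write $\langle x,y\rangle=x_Ly_L+x_Ry_R$ and $|x|^2=\langle x,x\rangle$. The RR partition function is

$$Z(\tau,\xi)={\rm Tr}\,(-1)^Fq^{L_0-c/24}\,\bar q^{\tilde L_0-c/24}\,e^{2\pi i\,\xi\cdot P},\qquad (-1)^F=(-1)^{2A_0^{-,3}+2\tilde A_0^{-,3}},\tag{2.2}$$

with $\xi_L=(\sqrt{2k^+}\omega_+,\sqrt{2k^-}\omega_-,\chi)$ and $z_\pm=e^{2\pi i\omega_\pm}$.

We make two assumptions. First, the RR space is a direct sum of unitary highest weight representations, and ${\rm Tr}\,e^{-\beta(L_0+\tilde L_0)}$ is finite for every $\beta>0$. Since $L_0\ge P_L^2/2$ and $\tilde L_0\ge P_R^2/2$, the trace (2.2) then converges for all complex $\xi$. Second, $Z$ is invariant under $\tau\to\tau+1$ and obeys

$$Z\Big(-\frac1\tau,\frac{\xi_L}{\tau},\frac{\xi_R}{\bar\tau}\Big)=e^{i\pi(\xi_L^2/\tau-\xi_R^2/\bar\tau)}Z(\tau,\xi).\tag{2.3}$$

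### 2.2. Unitary representations

Let $m=2(A_0^{+,3}+A_0^{-,3})$. We need the following facts about the R sector, from [3] and appendix A of [1].

A short representation has $\frac12\le\ell^\pm\le\frac12k^\pm$ and $h-c/24=(\mu^2+4u^2)/4k$, where $\mu=2(\ell^++\ell^-)-1$ satisfies $0<\mu<k$. The largest value of $m$ among its ground states is $\mu$. It is attained by two states, with

$$(A_0^{+,3},A_0^{-,3})=(\ell^+,\ell^--\tfrac12),\qquad(\ell^+-\tfrac12,\ell^-).\tag{2.4}$$

In an irreducible long representation the largest value of $m$ among the ground states is a number $\mu<k$, and $h-c/24>(\mu^2+4u^2)/4k$.

It follows that every state obeys

$$L_0-\frac c{24}\ \ge\ \frac{m^2+4u^2}{4k}.\tag{2.5}$$

We call the states saturating (2.5) *extremal*. They occur only in short representations. They are the two states (2.4) and their images under the simultaneous affine Weyl transformations of the two $SU(2)$'s, which are generated by

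$$(m,2A_0^{-,3})\to(-m,-2A_0^{-,3}),\qquad(m,2A_0^{-,3})\to(m+2k,\,2A_0^{-,3}+2k^-).$$

To prove this, note that these transformations preserve each representation and preserve $L_0-m^2/4k$. We may therefore take $0\le m\le k$. For $m\le\mu$ the claim is immediate. For $m>\mu$, each negative mode raises $m$ by at most 2. The level of the state is then at least $(m-\mu)/2$, which is strictly greater than $(m^2-\mu^2)/4k$.

Let $\mathcal B_w$ be the space of states which are extremal on both sides and have charges $w=(m,u;\tilde m,\tilde u)$. Define

$$B(w)={\rm Tr}_{\mathcal B_w}(-1)^Fy^{2A_0^{-,3}}\tilde y^{2\tilde A_0^{-,3}}=\sum_{i,j}b(w;i,j)\,y^i\tilde y^j.\tag{2.6}$$

For $0<m,\tilde m<k$, equation (2.4) gives

$$B(w)=(1-y)(1-\tilde y)\sum n(\ell^\pm,u;\tilde\ell^\pm,\tilde u)\,(-y)^{2\ell^--1}(-\tilde y)^{2\tilde\ell^--1}.\tag{2.7}$$

Here $n$ is the multiplicity of a (short, short) multiplet, and the sum is over spins with $\mu=m$, $\tilde\mu=\tilde m$. Thus $B$ determines all these multiplicities.

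### 2.3. The indices

The function $Z$ vanishes at $z_-=z_+$. The left-index $I_1$ is $-z_+\partial Z/\partial z_-$ evaluated there, and $I_2$ is obtained by applying this operation on both sides. It is shown in [1] that long representations drop out, while a short one contributes $(-1)^{2\ell^--1}q^{u^2/k}(\Theta_{\mu,k}-\Theta_{-\mu,k})$, where

$$\Theta_{\mu,k}(\omega,\tau)=\sum_{m\equiv\mu\ (2k)}q^{m^2/4k}e^{2\pi i m\omega}.$$

We represent the charges $w$ by the vector

$$v=\Big(\frac m{\sqrt{2k}},\sqrt{\tfrac2k}\,u\,;\ \frac{\tilde m}{\sqrt{2k}},\sqrt{\tfrac2k}\,\tilde u\Big)\in\mathbb R^{2,2}.\tag{2.8}$$

The shifts of $m$ and $\tilde m$ by $2k$ are the vectors $e=(\sqrt{2k},0;0,0)$ and $\tilde e=(0,0;\sqrt{2k},0)$. With $\xi_L=(\sqrt{2k}\,\omega,\chi)$ we have

$$I_2(\tau,\xi)=\sum_vD(v)\,q^{v_L^2/2}\bar q^{v_R^2/2}e^{2\pi i\,\xi\cdot v},\qquad D=\partial_y\partial_{\tilde y}B\big|_{y=\tilde y=1}.\tag{2.9}$$

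The function $D$ is integer valued, and $|D(v)|\le\dim\mathcal B_w$. It is periodic under $e$ and $\tilde e$. It is *odd*, meaning that it changes sign under each of $m\to-m$ and $\tilde m\to-\tilde m$. Invariance under $\tau\to\tau+1$ gives $v^2\in2\mathbb Z$ wherever $D(v)\ne0$. Differentiating (2.3) gives

$$I_2\Big(-\frac1\tau,\frac{\xi_L}\tau,\frac{\xi_R}{\bar\tau}\Big)=|\tau|^2e^{i\pi(\xi_L^2/\tau-\xi_R^2/\bar\tau)}I_2(\tau,\xi).\tag{2.10}$$

## 3. The general form of the index

### 3.1. Summary of results

A *Narain lattice* is an even unimodular lattice $\Gamma\subset\mathbb R^{2,2}$. Its theta function $\Theta_\Gamma$ is the sum (2.9) with $D$ replaced by the characteristic function $1_\Gamma$. Two subgroups are *commensurable* if their intersection has finite index in both. The following statements hold for every theory in the class of section 2.1.

**(A)** There are finitely many pairwise incommensurable even lattices $\Lambda_\alpha$ of signature $(1,1)$ in the plane of $U(1)$ charges, such that

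$$D=\sum_\alpha D_\alpha,\qquad D_\alpha:L_\alpha^*/L_\alpha\to\mathbb Z,\qquad L_\alpha=\mathbb Ze\oplus\mathbb Z\tilde e\oplus\Lambda_\alpha.\tag{3.1}$$

Here $D_\alpha$ is extended by zero outside $L_\alpha^*$. Each $D_\alpha$ is odd and is an invariant of the Weil representation. That is, it is supported on vectors with $v^2\in2\mathbb Z$, and for $x\in L_\alpha^*$,

$$D_\alpha(x)=|L_\alpha^*/L_\alpha|^{-1/2}\sum_{v\in L_\alpha^*/L_\alpha}e^{2\pi i\,x\cdot v}D_\alpha(v).\tag{3.2}$$

**(B)** If $\Lambda_\alpha$ contains a nonzero null vector, then

$$D_\alpha=\sum_{\Gamma\supset L_\alpha}n_\Gamma\,1_\Gamma,\qquad n_\Gamma\in\mathbb Z,\tag{3.3}$$

where the sum is over the finitely many Narain lattices containing $L_\alpha$.

**(C)** Otherwise $\mathbb Q(\sqrt{-\det\Lambda_\alpha})$ is a real quadratic field. Then $D_\alpha$ is a linear combination of the explicit invariants of Müller and Scheithauer [17] attached to overlattices of $L_\alpha$.

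**(D)** Suppose the $U(1)$ charges lie in a lattice. Then there is at most one $\alpha$. If moreover some state has $u=\pm\tilde u\neq0$, or if the set of charges is symmetric under $u\leftrightarrow\tilde u$, then

$$\boxed{\ I_2=\sum_\Gamma n_\Gamma\,\Theta_\Gamma,\qquad n_\Gamma\in\mathbb Z,\qquad e,\tilde e\in\Gamma\ }\tag{3.4}$$

with finitely many terms. We say that such an index is of *Narain type*.

Some comments are in order before the proofs.

1. Any sum (3.1) as in (A) has all the properties listed in section 2.3, by Poisson summation. So this is the complete solution of those constraints. We do not determine which solutions are realized by conformal field theories.

2. The $U(1)$ sublattice of a Narain lattice containing $e,\tilde e$ has determinant dividing $4k^2$. Hence, for fixed $k$, the building blocks in (3.4) form finitely many one-parameter families. The parameter is the radius of the boson.

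3. If $\Lambda_\alpha$ is unimodular, it splits off from each $\Gamma$. The remaining factors give the usual spanning set of $SU(2)_{k-2}$ modular invariants [23], and we recover the constraint of [1,4].

4. Case (C) is not empty. Appendix B gives a solution at $k=10$. We do not know whether it is the index of a theory.

### 3.2. A bound on the number of BPS states

The coefficients $D(v)$ have both signs, so (2.10) alone does not bound them. We use the positivity of the full Hilbert space instead.

Let $\rho_L=\rho_R=(0,\sqrt{k^-/2},0)$, so that $(-1)^F=e^{2\pi i\rho\cdot P}$. For real $x$, apply (2.3) at $\tau=i$ with

$$\xi_L=\rho_L-ix_L,\qquad\xi_R=\rho_R+ix_R.$$

On the right side of (2.3) the sign $(-1)^F$ cancels, and the trace is a sum of positive terms. On the left side $x$ enters only through phases. Taking absolute values, and writing $E=L_0+\tilde L_0-c/12$, we get

$${\rm Tr}\,e^{-2\pi E+2\pi\langle x,P\rangle-\pi|x|^2}\ \le\ {\rm Tr}\,e^{-2\pi E+2\pi\langle\rho,P\rangle-\pi|\rho|^2}=:C.\tag{3.5}$$

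By spectral flow, $C$ is the thermal NSNS partition function at $\tau=i$. It does not depend on $x$.

Now take $x$ in the subspace $\mathbb R^{2,2}$ where $\omega_+=\omega_-$ and $\tilde\omega_+=\tilde\omega_-$. Keep only the extremal states, which have $E=|v|^2/2$. We obtain

$$\sum_v|D(v)|\,e^{-\pi|v-x|^2}\le C\qquad\text{for all }x\in\mathbb R^{2,2}.\tag{3.6}$$

In particular, any unit ball contains at most $e^\pi C$ points with $D(v)\ne0$.

### 3.3. Constraints of integrality

For real $x$, equation (2.10) at $\tau=it$ reads

$$\sum_vD(v)e^{-\pi|v-x|^2/t}=t^2I_2(it,x).$$

By (3.6) and dominated convergence,

$$D(x)=\lim_{t\to0}\ t^2\sum_vD(v)\,e^{-\pi t|v|^2}e^{2\pi i\,x\cdot v}.\tag{3.7}$$

For $t<1$, average (3.6) over $x$ with the normalized weight proportional to $\exp(-\pi t|x|^2/(1-t))$. This gives

$$t^2\sum_v|D(v)|e^{-\pi t|v|^2}\le C.$$

Regard $\mathbb R^4$ as a discrete group. The right side of (3.7), before the limit, is then the Fourier transform of a measure of norm at most $C$ on the compact dual group. By weak-$*$ compactness, $D$ itself is the transform of such a measure.

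Cohen's theorem [12] states that an integer valued function on a discrete abelian group, which is the transform of a finite measure on the dual, is a finite integer combination of characteristic functions of cosets of subgroups. Apply it to $D$ and collect the terms whose subgroups are commensurable. This gives a finite sum $D=\sum_\alpha D_\alpha$. Each $D_\alpha$ is nonzero, is periodic under a subgroup $L_\alpha$, and is supported on finitely many cosets of $L_\alpha$. The $L_\alpha$ are pairwise incommensurable. So far they are arbitrary subgroups of $\mathbb R^4$.

Order the subgroups by setting $L\prec L'$ when $L\cap L'$ has finite index in $L$. If $L_\alpha$ is maximal, then for any finite set $\Phi\subset\mathbb R^4$ there is a $\lambda\in L_\alpha$ with

$$D(x+\lambda)=D_\alpha(x)\qquad\text{for all }x\in\Phi.\tag{3.8}$$

Indeed, the $\lambda$ for which $\Phi+\lambda$ meets the support of another $D_\beta$ lie in finitely many cosets of subgroups of infinite index in $L_\alpha$. By Neumann's lemma [18], such cosets cannot cover a group. The same argument applies to any sum of this form. In particular, *if such a sum vanishes, so does each term with maximal $L_\alpha$.* We refer to this as the separation property.

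Suppose a maximal $L_\alpha$ were not discrete. The support of $D_\alpha$ would have infinitely many points in some unit ball. By (3.8), the support of $D$ would have arbitrarily many points in a translate of that ball, contradicting (3.6). So the maximal $L_\alpha$ are discrete. Every other $L_\beta$ has a finite index subgroup inside a maximal one, so it is discrete too. Those of rank four are then all maximal.

### 3.4. Constraints of modular invariance

Let $L_\alpha$ have rank four, with basis $\lambda_1,\dots,\lambda_4$, and let $D_\alpha(a)\ne0$. Apply (3.8) to

$$\Phi=\Big\{a+\sum_i n_i\lambda_i:\ n_i=0,1,2\Big\}.$$

It shows that the quadratic polynomial $(a+\sum n_i\lambda_i)^2/2$ is an integer on a translate of $\{0,1,2\}^4$. By Newton interpolation it is an integer on all of $\mathbb Z^4$. Therefore $v^2\in2\mathbb Z$ on the support of $D_\alpha$. Comparing $a$ with $a\pm\lambda$, we also get $\lambda^2\in\mathbb Z$ and $2a\cdot\lambda\in\mathbb Z$ for all $\lambda\in L_\alpha$. After replacing $L_\alpha$ by $2L_\alpha$, this lattice is even and $D_\alpha$ is a function on $L_\alpha^*/L_\alpha$.

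Next insert $D=\sum D_\alpha$ on the right side of (3.7). A term of rank at most three contributes $O(t^{1/2})$ and disappears. By Poisson summation, a term of rank four contributes a function $\hat D_\alpha$, equal to the right side of (3.2) on $L_\alpha^*$ and to zero elsewhere. Thus

$$\sum_\alpha D_\alpha=\sum_{{\rm rank}\,L_\alpha=4}\hat D_\alpha.$$

Separation gives $D_\alpha=\hat D_\alpha$ for each term of rank four. The remaining terms then sum to zero, and we discard them.

Applying separation to $D(x+e)-D(x)=0$, and likewise for $\tilde e$, shows that each $D_\alpha$ is periodic under $e$ and $\tilde e$. These vectors are differences of points of the support, so they lie in $L_\alpha^*$. Hence $M=L_\alpha+\mathbb Ze+\mathbb Z\tilde e$ is a lattice. Performing the Poisson summation with $M$ shows that $D_\alpha=\hat D_\alpha$ is supported on $M^*$. It follows that $M$ is even, since $a^2$, $(a+\lambda)^2$ and $2a\cdot\lambda$ are all even for $a$ in the support and $\lambda\in M$.

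Let $\Lambda_\alpha$ be the rank two sublattice of $M$ orthogonal to $e$ and $\tilde e$. Replace $L_\alpha$ by $\mathbb Ze\oplus\mathbb Z\tilde e\oplus\Lambda_\alpha$. This lattice is preserved by the reflections of $m$ and $\tilde m$, so separation shows that each $D_\alpha$ is odd. This proves (A).

For (B), choose a basis $f,g$ of $\Lambda_\alpha$ with $f$ null. Then $f/(f\cdot g)$ and $g$ span an even unimodular lattice. Likewise $\mathbb Ze\oplus\mathbb Z\tilde e$ lies in the even unimodular lattice $m\equiv\tilde m\pmod{2k}$. So $L_\alpha$ is contained in a Narain lattice. When a discriminant form has a self-dual isotropic subgroup, its Weil invariants are spanned by the characteristic functions of such subgroups [15; 16, Theorem 3.1]. These subgroups are the $\Gamma/L_\alpha$. This gives (3.3) with rational coefficients. In appendix A we show that they can be taken to be integers.

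For (C), recall that the invariants of a discriminant form of even signature are tensor products over its $p$-parts. The main theorem of [17] states that those of each $p$-part are spanned by lifts from subquotients $H^\perp/H$, with $H$ isotropic, of a specified fundamental type. The fundamental types are

$$0,\qquad p^{-4},\qquad p^{\epsilon3}\ (p\text{ odd}),\qquad 2_t^{+2}4_{II}^{+2},\qquad 2_1^{+1}4_t^\epsilon8_{II}^{+2}.$$

Each has a one-dimensional space of invariants, given explicitly in [17]. Applying this to $L_\alpha^*/L_\alpha$ gives (C).

For (D), apply (3.8) to $\Phi=\{a,a+\lambda'\}$ with $\lambda'\in\Lambda_\alpha$. It shows that $\lambda'$ is a difference of $U(1)$ charges. So all the $\Lambda_\alpha$ have finite index in the charge lattice, and there is at most one. If the charges are symmetric, the sum or the difference of a nonzero $(u,\tilde u)$ and $(\tilde u,u)$ is a nonzero null vector. Under either hypothesis a multiple of a null vector lies in $\Lambda_\alpha$, and (B) applies.

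### 3.5. Constraints on the neutral spectrum

Let $D^0(\mu,\tilde\mu)$ denote $D$ at $u=\tilde u=0$, regarded as a function on $(\mathbb Z/2k)^2$. The neutral vectors of each $\Gamma$ in (3.4) form a subgroup of $(\mathbb Z/2k)^2$, and subgroups are preserved by units. Hence an index of Narain type obeys

$$D^0(a\mu,a\tilde\mu)=D^0(\mu,\tilde\mu)\qquad\text{whenever }\gcd(a,2k)=1.\tag{3.9}$$

For an arbitrary theory, (3.9) holds with $a^2$ in place of $a$. This is because units act on Weil invariants through a quadratic character [17, section 3].

For Narain type indices, the only linear constraints on $D^0$ are (3.9), oddness, and level matching $\mu^2\equiv\tilde\mu^2\pmod{4k}$. To see this, note that a level matched solution of (3.9) is a combination of characteristic functions of cyclic isotropic subgroups. Each such subgroup defines an even lattice $M\supset\mathbb Ze\oplus\mathbb Z\tilde e$ of signature $(1,1)$. Place a copy of $M$, with the sign of the form reversed, in the $U(1)$ plane, and glue the two along $M^*/M$. The result is a Narain lattice whose neutral vectors are exactly $M$. Antisymmetrizing under the two reflections completes the argument.

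Spectral flow takes the short NS representation $(\ell^+,\ell^-)$ to the R representation $(\frac12k^+-\ell^+,\ell^-+\frac12)$. Thus

$$\mu=k^+-2(\ell^+-\ell^-)_{NS}.\tag{3.10}$$

The number $D^0(k^+,k^+)$ is therefore the signed count of neutral NS multiplets with equal spins on each side. Equal spins are the only ones found among the BPS states of supergravity [7]. By (3.9), the same number reappears at every $\mu=\tilde\mu$ with $\gcd(\mu,2k)=\gcd(k^+,2k)$.

There are $\frac12\varphi\big(2k/\gcd(k^+,2k)\big)$ such values in the range $0<\mu<k$, where $\varphi$ is Euler's function. This exceeds one unless $k^+/k^-$ is $\frac12$, $1$ or $2$. At all other ratios, a nonzero count of equal-spin multiplets forces protected neutral multiplets with unequal spins.

## 4. BPS states with unequal spins

There is a related statement for $I_1$ which holds in every theory of section 2.1. Write

$$I_1=\sum_{m\ {\rm mod}\ 2k}\Theta_{m,k}(\omega,\tau)\,X_m,\qquad X_{-m}=-X_m,\tag{4.1}$$

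where $X_m$ depends on all the variables except $\omega$. Let $\Sigma\subset\mathbb Z$ be the set of $m$ for which $X_m$ is not identically zero. By (3.10), the elements of $\Sigma$ between $0$ and $k$ label the values of $(\ell^+-\ell^-)_{NS}$ which contribute to the index. We claim that if $I_1\ne0$, then

$$\#\{\mu\in\Sigma:\ 0<\mu<k\}\ \ge\ \sqrt{k/2},\tag{4.2}$$

and that consecutive elements of $\Sigma$ differ by at most $\sqrt{8k/3}$.

For $k>2$, (4.2) gives an element of $\Sigma$ in $(0,k)$ other than $k^+$. Taking the one nearest to $k^+$, we find a protected left-short multiplet with

$$0<|\ell^+-\ell^-|_{NS}\le\sqrt{2k/3}.\tag{4.3}$$

Multiplets with unequal spins were found in the long string sector of ${\rm Sym}^N(\mathcal S)$ in [1]. We see that they cannot be avoided by choosing another theory with nonzero index.

To prove the claim, let $V$ be the span of the vectors $(X_m)\in\mathbb C^{\mathbb Z/2k}$ as the arguments vary. The $\Theta_{m,k}$ are linearly independent functions of $\omega$. Modular covariance of $I_1$ therefore shows that $V$ is preserved by the discrete Fourier transform and by the operator $T$ of multiplication by $e^{-2\pi im^2/4k}$.

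Take a nonzero $f\in V$ with $s$ nonzero entries. By the Vandermonde determinant, its Fourier transform cannot vanish at $s$ consecutive points. (This is the argument of Donoho and Stark [19].) The transform is supported in $\Sigma$, so consecutive elements of $\Sigma$ differ by at most $s$. If $\Sigma$ has $s'$ elements modulo $2k$, then $s'\ge2k/s\ge2k/s'$. Since $\Sigma$ is symmetric and contains neither $0$ nor $k$, (4.2) follows.

Now choose $f$ to be an eigenvector of $T$, with $f(m_0)\neq0$. Its support lies among the $m=m_0+2x$ with $x(x+m_0)\equiv0\pmod k$. We count the solutions modulo each prime power $p^n$ exactly dividing $k$. Let $j$ be the $p$-adic valuation of $m_0$.

- If $2j\ge n$, then $p^{\lceil n/2\rceil}$ divides $x$, and there are at most $p^{n/2}$ solutions.
- If $2j<n$, one of $x$ and $x+m_0$ has valuation at most $j$. The other is divisible by $p^{n-j}$, so there are at most $2p^j\le2p^{(n-1)/2}$ solutions.

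Hence $s\le\sqrt k\prod_{p|k}\max(1,2/\sqrt p)\le\sqrt{8k/3}$, as claimed.

> **Example.** Let $\mathcal S$ be the theory of one boson and four fermions, for which $k=2$ and $\Sigma$ is the set of odd integers. For odd $d$, orbifold $\mathcal S^{\otimes d^2}$ by the regular action of $\mathbb Z_d\times\mathbb Z_d$, so that $k=2d^2$. The partition function is a sum over pairs of group elements, with one factor of $Z_{\mathcal S}$ for each orbit [20]. Every factor vanishes at $z_+=z_-$, so only generating pairs contribute to $I_1$. Each gives $Z_{\mathcal S}(\tau,d\omega_\pm,\dots)$. Therefore $\Sigma$ consists of the odd multiples of $d$, and (4.2) is saturated. For $d>1$ the smallest nonzero $|\ell^+-\ell^-|$ in the index is $\sqrt{k/2}$, so (4.3) is optimal up to a factor $2/\sqrt3$.

## 5. Application to symmetric product theories

Let $\mathcal C_0$ be a seed theory with levels $k_0^\pm$, and let $k_0=k_0^++k_0^-$. As in [1,21], the RR space of ${\rm Sym}^N(\mathcal C_0)$ is the part of total length $N$ in the graded symmetric algebra on $\bigoplus_n\mathcal H^{(n)}$. The space $\mathcal H^{(n)}$ of strings of length $n$ consists of the seed states with $L_0-\tilde L_0\in n\mathbb Z$. Their charges are unchanged, and their values of $L_0-c/24$ and $\tilde L_0-c/24$ are divided by $n$. The total level is $k=Nk_0$.

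### 5.1. The exact BPS spectrum

Put $Q_L(w)=(m^2+4u^2)/4k_0$, and similarly for $Q_R$. An extremal state of the symmetric product with charges $w$ has spin

$$S=\frac{Q_L(w)-Q_R(w)}N.$$

Let $b_0$ denote the coefficients (2.6) of the seed, and let $[t^N]$ extract the coefficient of $t^N$. The result is

$$\boxed{\ B_N(w)=[t^N]\prod_{\substack{n\ge1\\ nS\in N\mathbb Z}}\ \prod_{i,j}\big(1-t^ny^i\tilde y^j\big)^{-b_0(nw/N;\,i,j)}\ }\tag{5.1}$$

By (2.7), this determines the multiplicity of every (short, short) multiplet.

To prove (5.1), consider a state made of strings with lengths $n_a$ and charges $w_a$. Applying (2.5) to each string gives

$$L_0-\frac c{24}\ \ge\ \sum_a\frac{Q_L(w_a)}{n_a}=\frac{Q_L(w)}N+\sum_an_a\,Q_L\Big(\frac{w_a}{n_a}-\frac wN\Big),\tag{5.2}$$

and similarly for the right-movers. The first term on the right is the bound (2.5) at level $k$. So the state is extremal on both sides precisely when every string is, and $w_a=n_aw/N$ for every $a$.

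An extremal seed state with charges $nw/N$ has spin $n^2S/N$. It belongs to $\mathcal H^{(n)}$ precisely when $nS\in N\mathbb Z$. Taking the supertrace over the graded symmetric algebra on these states gives (5.1).

The formula is an analog of Göttsche's formula [22], with a separate product for each value of the charge per unit length. Its special case of a single string is the inheritance principle of [1]. For the untwisted sector of ${\rm Sym}^N(\mathcal S_r)$, the convexity used in (5.2) appears in [6].

### 5.2. Hecke operators and Narain lattices

The logarithm of the product in (5.1) is

$$\sum_{n}\sum_{a\ge1}\frac{t^{an}}a\,B_0(nw/N)\Big|_{y\to y^a,\ \tilde y\to\tilde y^a}.$$

Every term is divisible by $(1-y)(1-\tilde y)$. Only the linear term of the exponential therefore contributes to (2.9), and

$$D_N(w)=\sum_{a|N,\ S\in a\mathbb Z}a\,D_0(w/a).\tag{5.3}$$

This is the Hecke formula of [1], written for the coefficients.

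Suppose the seed index is of Narain type. Identify each $\Gamma$ with the integer $2\times2$ matrices, so that $v^2/2=\det v$. Then

$$I_2({\rm Sym}^N\mathcal C_0)=\sum_\Gamma n_\Gamma\sum_g\Theta_{g\Gamma/\sqrt N}.\tag{5.4}$$

Here $g$ runs over the $\sigma_1(N)=\sum_{d|N}d$ integer matrices of determinant $N$, modulo right multiplication by $SL_2(\mathbb Z)$. Each $g\Gamma/\sqrt N$ is again a Narain lattice.

Equation (5.4) is an instance of Eichler's classical commutation relation, and can be checked directly. If $w$ corresponds to the matrix $X$ in the seed, then it corresponds to $X/\sqrt N$ in the symmetric product, and $S=\det X/N$. We must count the sublattices $g\mathbb Z^2$ containing the columns of $X$.

We may take $X={\rm diag}(e_1,e_2)$ with $e_1|e_2$. A sublattice has a basis $(d,0),(b,N/d)$ with $0\le b<d$. It contains the columns when $d|e_1$, $N|de_2$ and $d\,|\,b\,(de_2/N)$. The count is therefore the sum of $\gcd(d,de_2/N)$ over the allowed $d$.

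At a prime where $e_1,e_2,N$ have valuations $\alpha,\beta,\nu$, the corresponding factor is $\sum_{i=0}^hp^i$, with $h=\min(\alpha,\nu,\alpha+\beta-\nu)$. The product of these factors is the sum of the common divisors of $X$, $N$ and $S$, or zero if $S\notin\mathbb Z$. This agrees with (5.3).

## 6. The BPS spectrum of ${\rm Sym}^N(\mathcal S_r)$

The theory $\mathcal S_r$ consists of an $SU(2)_r$ WZW model, a compact boson and four fermions, with $\mathcal S_0=\mathcal S$. It has $k_0^-=1$ and $k_0=r+2$. Its R representations are the short ones $(j+\frac12,\frac12)$ with $0\le j\le r/2$, paired diagonally [1].

Call $w$ *allowed* if $(u,\tilde u)$ lies in the charge lattice of the boson, $m$ is an integer not divisible by $k_0$, and $\tilde m\equiv\pm m\pmod{2k_0}$. By section 2.2, $B_0$ vanishes for other $w$, while for allowed $w$

$$B_0(w)=(1-y)(1-\tilde y)(-y)^{\lfloor m/k_0\rfloor}(-\tilde y)^{\lfloor\tilde m/k_0\rfloor}.\tag{6.1}$$

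For $w=(\mu,u;\tilde\mu,\tilde u)$, let $\mathcal N(w)$ be the set of $n\geq1$ such that $nw/N$ is allowed and $nS\in N\mathbb Z$. Define

$$a_n=\lfloor n\mu/k\rfloor,\qquad\tilde a_n=\lfloor n\tilde\mu/k\rfloor,\qquad x_n=t^ny^{a_n}\tilde y^{\tilde a_n}.$$

Then (5.1) becomes, for all $N$, all $r$ and all charges,

$$B_N(w)=[t^N]\prod_{n\in\mathcal N(w)}\left[\frac{(1-x_ny)(1-x_n\tilde y)}{(1-x_n)(1-x_ny\tilde y)}\right]^{(-1)^{a_n+\tilde a_n}}.\tag{6.2}$$

Let $\Gamma_\pm$ be the sum of the Narain lattice of the boson and the lattice $\tilde m\equiv\pm m\pmod{2k_0}$. From (6.1) we have $D_0=1_{\Gamma_+}-1_{\Gamma_-}$. The index is therefore a signed sum of $2\sigma_1(N)$ Narain theta functions:

$$I_2({\rm Sym}^N\mathcal S_r)=\sum_g\big(\Theta_{g\Gamma_+/\sqrt N}-\Theta_{g\Gamma_-/\sqrt N}\big).\tag{6.3}$$

We close by comparing (6.2) with earlier results in the neutral sector.

> **Example: equal NS spins.** For $\mu=\tilde\mu=k^+$, the set $\mathcal N(w)$ consists of the $n$ not divisible by $k_0$. The number $a_n=n-1-\lfloor n/k_0\rfloor$ then takes each nonnegative integer value once. There is one single-cycle multiplet for each NS spin $a_n/2$, in agreement with [6].

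> **Example: $r=0$, $N$ an odd prime.** If $(\mu,\tilde\mu)\ne(N,N)$, only $n=N$ contributes. It requires $\mu$ odd and $\tilde\mu\in\{\mu,2N-\mu\}$. It gives one multiplet, with R spins $\ell^\pm=(\mu+1)/4$ and $\tilde\ell^\pm=(\tilde\mu+1)/4$. So the simplest spectrum proposed in section 5.1 of [1] is exact in these sectors. For $\mu=\tilde\mu=N$ all odd $n$ contribute. At $N=5$,
> $$\frac{B_5}{(1-y)(1-\tilde y)}=\sum_{i=0}^4(y\tilde y)^i+(y\tilde y)^2+y\tilde y(1+y\tilde y)(1-y)(1-\tilde y).$$
> The last term consists of eight multiplets which cancel in both indices.

> **Example: $N=5$, $r=2$, $\mu=19$.** Only $n=5$ contributes, with $\tilde\mu=11$ or $19$. The right-moving representations are $(\frac92,\frac32)$ and $(\frac{15}2,\frac52)$. The first appears in the expansion in section 6.2 of [1]. The second lies beyond the order displayed there.

## Appendix A. Integrality of the coefficients

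Let $L$ have finite index in a Narain lattice $\Gamma_0$. Suppose an integer valued function $f$ is a rational combination of the $1_\Gamma$ with $\Gamma\supset L$. We show that it is an integer combination of them.

A self-dual isotropic subgroup of $L^*/L$ is a direct sum of such subgroups in the $p$-parts. The integer span of the $1_\Gamma$ is therefore a tensor product over primes. A tensor product of primitive sublattices is primitive, so it suffices to work over $\mathbb Z_p$.

Write $\Gamma_0=E\otimes E$, with $E=\mathbb Z_p^2$ and $v^2/2=\det v$. For primitive $a\in E$ and $i\ge0$, let $a_i$ be the lattice $\mathbb Z_pa+p^iE$, and put $|a_i|=i$. These lattices are the vertices of the $(p+1)$-regular Bruhat–Tits tree, with $a_i$ adjacent to $a_{i+1}$. Every even unimodular lattice in $\Gamma_0\otimes\mathbb Q_p$ is the image of $\Gamma_0$ under a rotation. Rotations have the form $g\otimes g'$ with $\det g\det g'=1$. Hence these lattices are

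$$\Gamma(x,y)=p^{-n}\,x\otimes y,\qquad|x|+|y|=2n.$$

Complete $a$ and $b$ to bases $a,a'$ and $b,b'$ of $E$. Then $\Gamma(a_i,b_{2n-i})$ is spanned by

$$p^{-n}a\otimes b,\qquad p^{n-i}a\otimes b',\qquad p^{i-n}a'\otimes b,\qquad p^na'\otimes b'.$$

It follows that

$$\Gamma(a_{i'},b_{2n-i'})\cap\Gamma(a_{i''},b_{2n-i''})\subset\Gamma(a_i,b_{2n-i})\qquad\text{for }i'\le i\le i''.\tag{A.1}$$

If $|x|+|y|=2n-1$, let $M=p^{1-n}x\otimes y$. Then $M^*/M$ is the space of $2\times2$ matrices over $\mathbb F_p$. Its two families of isotropic planes correspond to the lattices $\Gamma(x,y')$ and $\Gamma(x',y)$, with $y'$ adjacent to $y$ and $x'$ adjacent to $x$. Each nonzero null vector lies in exactly one plane of each family. This gives the relation (compare [16])

$$\sum_{y'\sim y}1_{\Gamma(x,y')}-\sum_{x'\sim x}1_{\Gamma(x',y)}=0.\tag{A.2}$$

Now write $f=\sum c(x,y)1_{\Gamma(x,y)}$, with $c$ rational and supported on lattices containing $L$. Let $2n$ be the largest value of $|x|+|y|$ for which some $c(x,y)$ is not an integer. The case $n=0$ is excluded by evaluating $f$ at the origin.

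Among the lattices with $|x|+|y|\le2n$, the vector $p^{-n}a\otimes b$ lies only in the $\Gamma(a_i,b_{2n-i})$. Evaluating $f$ on it shows that, modulo integers,

$$\delta_i:=\sum_{j\le i}c(a_j,b_{2n-j})\ \equiv\ -\sum_{j>i}c(a_j,b_{2n-j}),\qquad0\le i<2n.\tag{A.3}$$

The first sum depends on $a$ only through $a_i$. The second depends on $b$ only through $b_{2n-1-i}$. So (A.3) defines a function $\delta(x,y)\in\mathbb Q/\mathbb Z$ on the pairs with $|x|+|y|=2n-1$.

For each pair with $\delta(x,y)\ne0$, subtract a rational lift of $\delta(x,y)$ times (A.2) from the expression for $f$. The coefficient of $\Gamma(a_i,b_{2n-i})$ decreases by $\delta_i-\delta_{i-1}$ modulo integers, where $\delta_{-1}=\delta_{2n}=0$. It therefore becomes an integer. The only other coefficients affected have $|x|+|y|=2n-2$.

It remains to check that the lattices introduced contain $L$. If $\delta(x,y)\ne0$, then for any $a,b$ with $(a_i,b_{2n-1-i})=(x,y)$, both sums in (A.3) have a nonzero term. By (A.1), $L\subset\Gamma(x,b_{2n-i})$. There are at least two choices of $b_{2n-i}$, and two planes of one family meet only in zero. Hence $L\subset M$, and all the lattices in (A.2) contain $L$. Descending induction on $n$ completes the proof.

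## Appendix B. A real quadratic solution

Take $k=10$, and let $\Lambda$ have Gram matrix $\begin{pmatrix}2&1\\1&-2\end{pmatrix}$. Then $\Lambda^*/\Lambda=\mathbb Z/5$, with quadratic form $\beta^2/5$. With $A=m+\tilde m$ and $C=2(\tilde m-m)$, we have

$$\frac{v^2}2\equiv-\frac38(m^2-\tilde m^2)+\frac15(\beta^2-AC)\pmod1.$$

The nonzero solutions of $\beta^2=AC$ modulo 5 have the form $\lambda(x^2,xy,y^2)$. On these, let $\epsilon(A,\beta,C)$ be the Legendre symbol $(\frac\lambda5)$, and let $\epsilon=0$ elsewhere. This is the fundamental invariant of type $5^{\epsilon3}$ in [17].

To check its invariance, perform the Gauss sum over $\lambda$. The Fourier transform of $\epsilon$ at $(A,\beta,C)$ becomes

$$\frac15\sum_{[x:y]\in\mathbb P^1(\mathbb F_5)}\Big(\frac{Cx^2-2\beta xy+Ay^2}5\Big).$$

This vanishes unless the binary form has rank one, in which case it equals $\epsilon(A,\beta,C)$.

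The conditions $m\equiv\pm\tilde m\pmod4$ define self-dual isotropic subgroups of the 2-part. So

$$D=\big(\delta_{m\equiv\tilde m\,(4)}+\delta_{m\equiv-\tilde m\,(4)}\big)\,\epsilon(A,\beta,C)$$

is a Weil invariant. Each reflection exchanges $A$ and $C$ and multiplies them by $\pm2$ modulo 5. These are nonresidues, so $D$ is odd. It thus satisfies all the conditions in (A). It is not of Narain type, since $D^0(1,1)=-1$ and $D^0(3,3)=1$ violate (3.9).
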